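\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\Db}{\bar D}
\newcommand{\cD}{\mathcal D}
\newcommand{\Kh}{\hat K}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\tL}{\mathsf L}
\newcommand{\tR}{\mathsf R}
\newcommand{\tC}{\mathsf C}
\newcommand{\tT}{\mathsf T}

\begin{document}
\begin{center}
{\Large\bf D = 2, $\mathcal N=(2,2)$}\\[0.1in]
{\Large\bf Gauging without an Invariant Polarization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct and classify all non derivative couplings of the semi chiral, chiral, twisted chiral and large vector multiplets to a $(2,2)$ sigma model with chiral, twisted chiral and semi chiral matter. The gauge algebra is arbitrary and the potential need not be invariant. The symmetry may also mix a semi chiral superfield with its conjugate momentum, a case that earlier superspace gaugings do not reach. The gauged potential solves a Hamilton--Jacobi equation. The action is gauge invariant and supersymmetric off shell, while the gauge algebra in general closes on shell. For the semi chiral vector multiplet, the only obstruction to gauging symmetries that fix the chiral and twisted chiral fields is a class in the second Lie algebra cohomology. In particular, every semisimple symmetry algebra of a semi chiral model can be gauged. We reduce the action to $(1,1)$ superspace, and give in closed form the $SU(2)$ gauging of a half hypermultiplet, which has no invariant polarization.
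\end{abstract}

\section{Introduction}

Sigma models with 2d $\mathcal N=(2,2)$ supersymmetry tie the representations of superspace to complex geometry. Chiral superfields give K\"ahler targets \cite{zumino}, twisted chiral superfields add torsion \cite{ghr}, and semi chiral superfields allow the two complex structures $J_\pm$ not to commute \cite{blr}. Near a regular point, where the ranks of $J_+\pm J_-$ are locally constant, every generalized K\"ahler geometry \cite{thesis} comes from a potential $K$ for these fields \cite{lruz}. In the semi chiral sector $K$ is a generating function. The superfields are half of a set of Darboux coordinates, and to choose them is to choose a polarization.

Quotients and T duality start from a gauging of the symmetries. For chiral matter this was worked out in \cite{bw,hklr}, including potentials that are invariant only up to K\"ahler transformations, and torsion was included in \cite{hps}. The chiral vector multiplet was coupled to semi chiral matter in \cite{mpv}, and to a general target on shell in \cite{kt}. Gates and Merrell \cite{gm} found the semi chiral vector multiplet and coupled it to a $U(1)$ invariant potential. Lindstr\"om, Ro\v cek, Ryb, von Unge and Zabzine found it independently, together with the large vector multiplet \cite{new}, and later gave the non abelian versions \cite{nonab}. These multiplets have been applied to T duality, quotients and linear sigma models \cite{tdual,mv,cr}. Merrell and Vaman \cite{mv} identified the three moment maps, and remarked that potentials invariant up to generalized K\"ahler transformations could be treated similarly. Recent work treats non invariant potentials for chiral and twisted chiral matter \cite{bkk}.

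In every $(2,2)$ superspace gauging known to us, the symmetry acts by a point transformation of the superfields and so preserves the polarization. A symmetry of the geometry need not do this. In general it mixes a semi chiral superfield $X$ with $\partial K/\partial X$, which is semi chiral only on shell, and thus acts as a duality rotation. A better choice of coordinates does not always help. Already the action of $SU(2)$ on flat $\mathbb R^4$ preserves no polarization at the origin.

Here we remove this restriction. Two observations are needed. The dependence of the potential on the prepotentials is fixed by a Hamilton--Jacobi equation. The matter fields must transform with the unconstrained superfield $\xi$ in $\Lambda=\Db_+\xi$, and not only with the semi chiral parameter $\Lambda$. The same method applies to the other three vector multiplets. We also prove a converse, so the result is a classification.

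Several ingredients have precedents. The description of the target as a Lagrangian submanifold, and its deformation by Hamiltonian flows, are developed in \cite{lruz,bgz,hz}. Our invariance condition is an analog of the self duality equation of Gaillard and Zumino \cite{gz}, whose sigma model versions appear in \cite{kuz}. Our matter variations are modeled on the non manifest supersymmetry of hyperk\"ahler sigma models \cite{lr,hklr}. The cohomological obstruction generalizes the one in \cite{hklr}.

Section 2 introduces the multiplets and states the main result. Section 3 constructs the gauged action, and section 4 shows that there are no others. In section 5 we determine which symmetries of the geometry can be gauged. Section 6 gives the $(1,1)$ reduction, section 7 treats the half hypermultiplet, and section 8 concludes.

\section{The Multiplets and their Moment Maps}

\subsection{Matter}

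The matter superfields obey
\begin{equation}
\Db_\pm\phi=0,\qquad \Db_+\chi=D_-\chi=0,\qquad \Db_+X=0,\qquad \Db_-Y=0 .
\end{equation}
Target indices are suppressed. We write $w$ for all of these fields and their conjugates, $N$ for the coordinate patch, and $\int$ for $\int d^2x\,d^4\theta$. The action is $\int K(w)$, with $K$ real and smooth. All statements are local in $N$.

Let $\pi=(\sigma,\tau,p,q,\cc)$ be the momenta conjugate to $(\phi,\chi,X,Y,\cc)$. The Poisson bracket on $T^*N$ is $\{F,G\}=F_wG_\pi-F_\pi G_w$, where subscripts denote derivatives. We identify the target with the Lagrangian submanifold $\Gamma$ given by $\pi=K_w$. The field equations are
\begin{equation}\label{eom}
\Db_+\Db_-\sigma=0,\qquad \Db_+D_-\tau=0,\qquad \Db_+p=0,\qquad \Db_-q=0
\end{equation}
and their conjugates. The mirror map $D_-\leftrightarrow\Db_-$ exchanges $\phi\leftrightarrow\chi$ and $Y\leftrightarrow\bar Y$.

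We assume that the model is non degenerate in the following sense.
\begin{itemize}
\item[(a)] The left coordinates $(\phi,\chi,X,p)$ form a complex coordinate system on $\Gamma$, and so do the right coordinates $(\phi,\bar\chi,Y,q)$.
\item[(b)] The differentials of $(\phi,\chi,\bar\chi,X,p,Y,q,\sigma)$ form a basis of complex one forms on $\Gamma$, and so do those of the mirror set.
\end{itemize}
The Jacobians involved are the mixed left--right Hessian determinant of $K$ and the two determinants of the generalized Monge--Amp\`ere equation. By \cite{ma}, $\sqrt{\det g}$ is, up to sign, the product of the last two divided by the first. Thus (a) and (b) are the usual conditions for a non degenerate metric $g$.

We need four types of complex function on $T^*N$:
\begin{equation}\label{types}
\begin{aligned}
\tL:&\quad \mu(\phi,\chi,X,p), &\qquad \tC:&\quad k(\phi)\sigma+\mu+\nu,\\
\tR:&\quad \nu(\phi,\bar\chi,Y,q), &\qquad \tT:&\quad \tilde k(\chi)\tau+\mu+\bar\nu .
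\end{aligned}
\end{equation}
Here $k,\tilde k,\mu,\nu$ are holomorphic in the arguments shown. Each type is closed under the bracket and commutes with its conjugate. Type $\tL$ commutes with $\tR$ and $\bar\tR$. The bracket $\{\tC,\tT\}$ is of type $\tL$, and $\{\tC,\bar\tT\}$ is of type $\tR$.

A function of any one type that vanishes on $\Gamma$ vanishes identically. For $\tL$ and $\tR$ this follows from (a). For $\tC$, expand the differential in the basis (b). This gives $k=0$ and shows that $\mu$ and $\nu$ depend only on $\phi$, so that $\mu+\nu=0$. Type $\tT$ is the mirror case.

\subsection{Prepotentials}

Let $\g$ be a finite dimensional real Lie algebra with $[t_a,t_b]=f_{ab}{}^ct_c$. A vector multiplet consists of one or two unconstrained prepotentials $U_i=\exp(V_i^at_a)$, with $V_i$ complex. Each prepotential is assigned a type:
\begin{equation}
\begin{aligned}
\text{semi chiral:}&\ \ (\tL,\tR), &\qquad \text{large:}&\ \ (\tC,\tT),\\
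\text{chiral:}&\ \ (\tC), &\qquad \text{twisted chiral:}&\ \ (\tT).
\end{aligned}
\end{equation}
The gauge transformations are
\begin{equation}\label{dU}
\delta U_i=LU_i-U_i\Lambda_i .
\end{equation}
The parameter $L$ is real, $\g$ valued and unconstrained. For the types $\tL,\tR,\tC,\tT$ respectively,
\begin{equation}\label{par}
\Lambda=\Db_+\xi,\qquad \Db_-\xi,\qquad \Db_+\Db_-\Xi,\qquad \Db_+D_-\Xi ,
\end{equation}
with $\xi$ odd, $\Xi$ even, and both unconstrained. These are the general solutions of the constraints on $\Lambda$. For $U(1)$ the first multiplet is that of \cite{gm}. The prepotentials of \cite{nonab} are $L$ invariant combinations such as $U_2^{-1}U_1$.

Let $E_{ia}$ be the holomorphic vector fields with $E_{ia}U_j=\delta_{ij}U_jt_a$. They obey $[E_{ia},E_{jb}]=\delta_{ij}f_{ab}{}^cE_{ic}$. Let $R_a$ be the real vector field that generates $\delta U_i=t_aU_i$. It commutes with the $E_{ib}$, and at $U=1$ it equals $\sum_i(E_{ia}+\bar E_{ia})$.

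\subsection{The Main Result}

By a \emph{gauging} of $K$ we mean a real function $\Kh(w,U,\bar U)$, defined near $U=1$ and equal to $K$ there, such that $\int\Kh$ is invariant under (\ref{dU}) together with some local variation of the matter fields. Local means linear in $L,\xi,\Xi$, their conjugates and finitely many of their derivatives, with coefficients that are smooth in the superfields and polynomial in their derivatives. The variation must respect the matter constraints. Nothing else is assumed about it.

By a \emph{system of moment maps} we mean functions $h_{ia}$, of the same type as $U_i$, such that
\begin{gather}
\{h_{ia},h_{jb}\}=\delta_{ij}f_{ab}{}^ch_{ic},\qquad \{h_{ia},\bar h_{jb}\}=0,\label{M1}\\
H_a\equiv\sum_i(h_{ia}+\bar h_{ia})=0\quad\text{on }\Gamma .\label{M2}
\end{gather}

\emph{For each of the four multiplets, gaugings of $K$ are in one to one correspondence with systems of moment maps. The gauged potential is the unique solution of}
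\begin{equation}\label{HJ}
E_{ia}\Kh=h_{ia}(w,\Kh_w),\qquad \Kh|_{U=1}=K .
\end{equation}

Point transformations are the case where the $h_{ia}$ are at most linear in $p$ and $q$. We allow any holomorphic dependence.

\section{Coupling to Matter}

\subsection{The Gauged Potential}

Suppose a system of moment maps is given. For complex constants $u=(u_i^a)$ put $E_u=u_i^aE_{ia}+\cc$ and $h_u=u_i^ah_{ia}+\cc$ Then $[E_u,E_v]=E_{[u,v]}$ and $\{h_u,h_v\}=h_{[u,v]}$.

Enlarge the phase space by the $U_i$ and their momenta, and let $P_u$ be the momentum along $E_u$. Since $\{P_u,P_v\}=-P_{[u,v]}$, the constraints $\Phi_u=P_u-h_u$ are first class:
\begin{equation}
\{\Phi_u,\Phi_v\}=-\Phi_{[u,v]} .
\end{equation}
Their flows, the characteristics, are
\begin{equation}\label{char}
\dot U_i=U_iu_i,\qquad \dot w=-\partial_\pi h_u,\qquad \dot\pi=\partial_wh_u .
\end{equation}
They span the null directions of the constraint surface and are transverse to $U=1$.

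The submanifold $\{U=1,\ \pi=K_w,\ \Phi=0\}$ is isotropic. The characteristics through it therefore sweep out a Lagrangian submanifold of $\Phi=0$. Near $U=1$ this projects diffeomorphically onto $(w,U)$, so it is the graph of $d\Kh$ for a solution of (\ref{HJ}). The graph of any solution is Lagrangian and lies in $\Phi=0$, so it is ruled by characteristics. Hence the solution is unique. Integrating $d\Kh$ along (\ref{char}) from a point of $\Gamma$ gives
\begin{equation}\label{sol}
\Kh\big(w(1),e^u\big)=K\big(w(0)\big)+\int_0^1dt\,\big(h_u-\pi\,\partial_\pi h_u\big).
\end{equation}
If $h_u$ is homogeneous linear in $\pi$, the integral vanishes and $\Kh=K(U\cdot w)$. This is the prescription of \cite{gm,nonab}.

We denote by $U\cdot$ the local group action on $T^*N$ generated by $\delta w=\partial_\pi h_u$, $\delta\pi=-\partial_wh_u$. The starting point of the characteristic through $(w,U)$ is then
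\begin{equation}\label{z}
z=U\cdot(w,\Kh_w)\in\Gamma .
\end{equation}

To check $L$ invariance, apply $R_a$ to (\ref{HJ}). The function $F=R_a\Kh$ obeys $E_uF=(\partial_\pi h_u)F_w$, so it is constant along characteristics. At $U=1$ it equals $H_a|_\Gamma=0$. Thus $R_a\Kh=0$, and the matter fields can be taken inert under $L$.

\subsection{Gauge Transformations}

From now on $\pi$ means $\Kh_w$. For the semi chiral vector multiplet, write $h_{1a}=\mu_a$ and $h_{2a}=\nu_a$, and set
\begin{equation}\label{dX}
\delta X=\Db_+\Big(\xi_1^a\frac{\partial\mu_a}{\partial p}\Big),\qquad
\delta Y=\Db_-\Big(\xi_2^a\frac{\partial\nu_a}{\partial q}\Big),\qquad
\delta\phi=\delta\chi=0 .
\end{equation}
These variations are semi chiral off shell, although $p$ and $q$ are not. A function $\mu$ of type $\tL$ obeys $\Db_+\mu=\mu_p\Db_+p$. Two integrations by parts therefore give
\begin{equation}\label{key}
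\int p\,\Db_+(\xi\mu_p)=\int\xi\,\mu_p\Db_+p=\int\xi\,\Db_+\mu=\int(\Db_+\xi)\,\mu ,
\end{equation}
and likewise for type $\tR$. The matter variation of the action is thus $\int\Lambda_i^ah_{ia}+\cc$ By (\ref{dU}) and (\ref{HJ}), the prepotential variation is $-\int\Lambda_i^ah_{ia}+\cc$ The two cancel, and no field equation has been used.

For a prepotential of type $\tC$, with $h_a=k_a\sigma+\mu_a+\nu_a$, we set
\begin{equation}\label{dC}
\delta\phi=\Lambda^ak_a,\qquad
\delta X=\Db_+\Big(\Db_-\Xi^a\frac{\partial\mu_a}{\partial p}\Big),\qquad
\delta Y=-\Db_-\Big(\Db_+\Xi^a\frac{\partial\nu_a}{\partial q}\Big).
\end{equation}
Since $\Lambda=\Db_+(\Db_-\Xi)=\Db_-(-\Db_+\Xi)$, equation (\ref{key}) again gives the matter variation $\int\Lambda^ah_a+\cc$ Type $\tT$ follows by the mirror map. Hence every system of moment maps gives a gauging.

The prepotentials transform in the standard way, so the kinetic terms of \cite{gm,nonab} can be added unchanged.

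\subsection{The Gauge Algebra}

Expanding (\ref{dX}) gives
\begin{equation}\label{split}
\delta X=\Lambda_1^a\,\partial_p\mu_a-\xi_1^a\,(\partial_p^2\mu_a)\,\Db_+p .
\end{equation}
The second term is absent for point transformations, and it vanishes on shell.

Let $\delta_0$ be the variation with all such terms dropped. It moves $(w,U)$ along the characteristic with $u=-\Lambda$. In the variables $(z,U)$ it reads $\delta_0z=0$, $\delta_0U_i=-U_i\Lambda_i$, so these transformations close exactly. The full variation is a symmetry, and $\delta U$ does not involve the matter. It therefore preserves the matter field equations, and the extra terms contribute to a commutator only through expressions that vanish with (\ref{eom}). The gauge algebra thus closes off shell on the prepotentials and on shell on the matter. Supersymmetry is manifest throughout.

\section{Uniqueness of the Coupling}

Now let $\Kh$ be any gauging, and put $F=E_{ia}\Kh$. We show that $F$ has the form (\ref{types}).

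Let $\vartheta^\pm$ be the odd coordinates with $\Db_\pm\vartheta^\pm=1$. A left semi chiral variation satisfies $\delta X=\Db_+(\vartheta^+\delta X)$, so $\int p\,\delta X=\int\vartheta^+\delta X\,\Db_+p$. The other matter fields behave similarly. The matter variation of the action is therefore linear in the field equations (\ref{eom}) formed with $\Kh$. Integrating by parts to isolate the unconstrained parameters, we find that
\begin{equation}\label{noether}
R_a\Kh,\qquad \Db_+F\ \ (\text{type }\tL),\qquad \Db_+\Db_-F\ \ (\text{type }\tC)
\end{equation}
are local linear combinations of the field equations and their derivatives. Any explicit $\theta$ in the coefficients may now be set to zero. The types $\tR$ and $\tT$ follow by $+\leftrightarrow-$ and by the mirror map.

Give each of $D_+,\Db_+,D_-,\Db_-$ its own degree, and give $\{D_\pm,\Db_\pm\}$ the sum of the two degrees. The constraints and field equations are homogeneous, and no coefficient has negative degree. Each identity can then be projected onto the degree of its left side.

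No field equation has degree zero, so $R_a\Kh=0$.

For type $\tL$, only $\Db_+p$ can appear, multiplied by a function. The $\Db_+$ derivatives of all coordinates other than $\phi,\chi,X$ are independent, including those of $U$ and $\bar U$. Hence $dF$ is a combination of $d\phi,d\chi,dX,dp$. By (a), which persists near $U=1$, $F$ is a holomorphic function of $(\phi,\chi,X,p)$ with no further dependence on $U$.

For type $\tC$, write $\ell=(\chi,X,p)$, $r=(\bar\chi,Y,q)$ and $c=(U,\bar U)$. By (b), the differentials of $y=(\phi,\ell,r,\sigma,c)$ form a basis. The dual vector fields commute, and we denote their action by subscripts. In this degree the constraints and field equations say exactly that
\begin{equation}
\Db_\pm\phi=\Db_+\ell=\Db_-r=0,\qquad \Db_+\Db_-\ell=\Db_+\Db_-r=\Db_+\Db_-\sigma=0 .
\end{equation}
Modulo these relations,
\begin{equation}
\Db_+\Db_-F=F_c\,\Db_+\Db_-c+\sum_{I\in(r,\sigma,c)}\ \sum_{J\in(\ell,\sigma,c)}F_{IJ}\,\Db_+y^I\,\Db_-y^J .
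\end{equation}
The terms on the right are independent, so
\begin{equation}
F_c=0,\qquad F_{r\ell}=F_{r\sigma}=F_{\sigma\ell}=F_{\sigma\sigma}=0 .
\end{equation}
It follows that $F_\sigma$ is a holomorphic function $k(\phi)$, that $F_\ell$ is holomorphic in $(\phi,\ell)$, and that $F_r$ is holomorphic in $(\phi,r)$. Second derivatives of $F$ are symmetric, so the holomorphic Poincar\'e lemma gives $F_\ell=\mu_\ell$ and $F_r=\nu_r$. The remainder $F-k\sigma-\mu-\nu$ is holomorphic in $\phi$ alone and can be absorbed into $\mu$. Thus $F$ is of type $\tC$.

We have shown that $\Kh$ obeys (\ref{HJ}) for some $h_{ia}$ of the right types. Differentiating once more gives
\begin{equation}
E_uE_v\Kh=\partial_\pi h_v\,\partial_wh_u+\partial_\pi h_v\,\Kh_{ww}\,\partial_\pi h_u ,
\end{equation}
so that $[E_u,E_v]\Kh=\{h_u,h_v\}$. Hence (\ref{M1}) holds on $\Gamma$. Each relation in (\ref{M1}) equates functions of a single type, so by section 2.1 it holds identically. For the same reason the $h_{ia}$ are determined by $\Kh$. Finally, (\ref{M2}) is $R_a\Kh=0$ at $U=1$. This completes the proof of the main result.

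\section{Symmetries and Obstructions}

We now start from the geometry. A \emph{symmetry} is a vector field $v$ that preserves $g$ and $J_\pm$. We use the following results of \cite{lruz}. The left and right coordinates are holomorphic for $J_+$ and $J_-$ respectively. The Poisson tensor $[J_+,J_-]g^{-1}$ is a constant multiple of $\partial_X\wedge\partial_p+\cc$ in the first system, and of $\partial_Y\wedge\partial_q+\cc$ in the second. Conversely, there is a potential for any such Darboux coordinates, provided $(\phi,\chi,X,Y)$ are coordinates on the target.

\subsection{The Hamiltonian of a Symmetry}

\emph{Every symmetry is the flow on $\Gamma$ of a unique function}
\begin{equation}\label{Hv}
H=k(\phi)\sigma+\tilde k(\chi)\tau+\mu+\nu+\cc
\end{equation}
\emph{that vanishes on $\Gamma$.}

The function $v(\phi)$ is holomorphic for both $J_+$ and $J_-$, so by (b) it is a function $k(\phi)$. Similarly $v(\chi)=\tilde k(\chi)$. Since $v$ preserves the Poisson tensor, it acts on $(X,p)$ by a Hamiltonian $\mu$ of type $\tL$, and on $(Y,q)$ by a Hamiltonian $\nu$ of type $\tR$. Form (\ref{Hv}) from these, and let $F=H|_\Gamma$.

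The Hamiltonian vector field of $H$ differs from $v$ only in the directions $\sigma,\tau,\bar\sigma,\bar\tau$. As $\Gamma$ is Lagrangian and $v$ is tangent to it, $dF$ is a combination of $d\phi,d\bar\phi,d\chi,d\bar\chi$. So $F$ depends on these fields alone.

By (\ref{key}), $\int F$ is the variation of $\int K$ under
\begin{equation}
\delta\phi=k,\qquad\delta\chi=\tilde k,\qquad \delta X=\Db_+(\vartheta^+\mu_p),\qquad\delta Y=\Db_-(\vartheta^-\nu_q).
\end{equation}
This variation equals $v$ up to terms in $\Db_+p$ and $\Db_-q$. Those are the equations that eliminate the auxiliary spinors in the $(1,1)$ reduction. Adding $\epsilon F$ to $K$ therefore changes the metric, to first order, by $\epsilon\mathcal L_vg=0$. On the other hand, a term $F(\phi,\bar\phi,\chi,\bar\chi)$ adds to the metric a multiple of $F_{\phi\bar\phi}\,d\phi\,d\bar\phi-F_{\chi\bar\chi}\,d\chi\,d\bar\chi$ \cite{ghr}. Both Hessians must vanish, so $F$ is a generalized K\"ahler transformation,
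\begin{equation}
F=F_1(\phi,\chi)+F_2(\phi,\bar\chi)+\cc
\end{equation}
Subtracting $F_1$ from $\mu$ and $F_2$ from $\nu$ makes $H$ vanish on $\Gamma$.

For uniqueness, note that if $v=0$ then $H$ depends only on $\phi,\chi$ and their conjugates. It then vanishes identically, because it vanishes on $\Gamma$.

Now let $v_a$ be symmetries with $[v_a,v_b]=-f_{ab}{}^cv_c$. The bracket $\{H_a,H_b\}$ has the form (\ref{Hv}), vanishes on $\Gamma$ and generates $-[v_a,v_b]$. Uniqueness gives
\begin{equation}\label{HH}
\{H_a,H_b\}=f_{ab}{}^cH_c .
\end{equation}
To gauge the $v_a$ is to split these $H_a$ into a system of moment maps as in (\ref{M2}).

\subsection{The Obstruction and Fayet--Iliopoulos Terms}

The semi chiral vector multiplet requires $k_a=\tilde k_a=0$. Choose any splitting $H_a=\mu_a+\nu_a+\cc$ It is ambiguous by the space $Z$ of pairs with $\mu+\nu+\cc=0$. These are
\begin{equation}
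\mu=s(\phi)+\tilde s(\chi),\qquad \nu=-s(\phi)-\overline{\tilde s(\chi)}+i\rho,\qquad\rho\in\mathbb R ,
\end{equation}
with $s,\tilde s$ holomorphic. They commute with all functions of types $\tL$ and $\tR$. By (\ref{HH}),
\begin{equation}
c_{ab}=\big(\{\mu_a,\mu_b\}-f_{ab}{}^c\mu_c,\ \{\nu_a,\nu_b\}-f_{ab}{}^c\nu_c\big)
\end{equation}
lies in $Z$, and the Jacobi identity makes it a two cocycle. Changing the splitting by $\zeta_a\in Z$ changes it by the coboundary $-f_{ab}{}^c\zeta_c$. The main result now gives the following.

\emph{The semi chiral vector multiplet can gauge the $v_a$ if and only if they fix $\phi$ and $\chi$ and $[c]=0$ in $H^2(\g,\mathbb R)\otimes Z$. The gaugings then form an affine space over $H^1(\g,\mathbb R)\otimes Z$.}

With only semi chiral matter, $Z=\mathbb R^3$, and for $U(1)$ the freedom is the three F.I.\ terms of \cite{gm}. Non constant $s$ and $\tilde s$ give the Lagrange multiplier couplings used in T duality \cite{tdual,mv}.

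The chiral vector multiplet requires only $\tilde k_a=0$. The splitting $H_a=h_a+\bar h_a$ is ambiguous by functions $\tilde s(\chi)-\overline{\tilde s(\chi)}$, which commute with type $\tC$. The same argument applies with this space in place of $Z$. The twisted chiral multiplet is the mirror case.

For semisimple $\g$, both $H^1$ and $H^2$ vanish by Whitehead's lemmas. \emph{A semisimple symmetry algebra therefore has a unique gauging by the semi chiral multiplet if it fixes $\phi$ and $\chi$, by the chiral multiplet if it fixes $\chi$, and by the twisted chiral multiplet if it fixes $\phi$.}

\subsection{Symmetries that Move All Fields}

The large vector multiplet places no condition on $k_a$ or $\tilde k_a$, but the $H_a$ must split into commuting systems of types $\tC$ and $\tT$. \emph{This can always be arranged near a regular point fixed by a compact connected group $G$ of symmetries.}

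Averaging over $G$, followed by Moser's argument along the symplectic leaves, gives Darboux coordinates in which $G$ acts linearly on each of $\phi$, $\chi$, $(X,p)$ and $(Y,q)$. After constant symplectic rotations, $(\phi,\chi,X,Y)$ are again coordinates. Let $K$ be a potential for this choice. Then
\begin{equation}
H_a=(k_a\sigma+\tilde k_a\tau+\mu_a+\nu_a+\cc)+F_a ,
\end{equation}
where $\mu_a(X,p)$ and $\nu_a(Y,q)$ are quadratic forms and $F_a$ is a generalized K\"ahler transformation.

Euler's identity gives $p\,v_a(X)=\mu_a+\frac12v_a(pX)$, and likewise on the right. Hence $H_a|_\Gamma=0$ becomes $v_a(K')=-F_a$, with $K'=K-\mathrm{Re}(pX+qY)$. Since $G$ is connected, the $G$ average of $K'$ differs from $K'$ by a generalized K\"ahler transformation. Adding that difference to $K$ sets $F_a=0$. Then $h_{1a}=k_a\sigma+\mu_a+\nu_a$ and $h_{2a}=\tilde k_a\tau$ are a system of moment maps.

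\section{Reduction to $(1,1)$ Superspace}

We now check that $\Kh$ describes the expected gauged sigma model. We take the semi chiral vector multiplet and purely semi chiral matter. On $\Gamma$ define
\begin{equation}
\Omega_+=dp\wedge dX,\qquad\Omega_-=dq\wedge dY,\qquad\omega=\Omega_++\bar\Omega_+=-\Omega_--\bar\Omega_- ,
\end{equation}
and the three real moment maps
\begin{equation}
m_a=\mu_a+\bar\mu_a=-\nu_a-\bar\nu_a,\qquad m_a^+=i\mu_a+\cc,\qquad m_a^-=i\nu_a+\cc
\end{equation}
From $\iota_{v_a}\Omega_+=-d\mu_a$ and $\iota_{v_a}\Omega_-=-d\nu_a$ we get $dm_a^\pm=\mp\omega(J_\pm v_a,\cdot)$. Below, $\omega$, $J_\pm$, $v_a$ and the $m$'s are evaluated at the point $z$ of (\ref{z}).

Equation (\ref{HJ}) says that $d\Kh=\Theta_1+\Theta_2+\cc$, where
\begin{equation}
\Theta_1=p\,dX+\mu_a(X,p)\,e_1^a,\qquad\Theta_2=q\,dY+\nu_a(Y,q)\,e_2^a,\qquad e_i=U_i^{-1}dU_i .
\end{equation}
The left coordinates of $z$ are $U_1\cdot(X,p)$. Using $\Omega_+(v_a,v_b)=-f_{ab}{}^c\mu_c$ and the Maurer--Cartan equation,
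\begin{equation}
z^*\Omega_+=dp\wedge dX+d\mu_a\wedge e_1^a-\tfrac12f_{ab}{}^c\mu_c\,e_1^a\wedge e_1^b=d\Theta_1 .
\end{equation}
Similarly $z^*\Omega_-=d\Theta_2$. The real forms $\lambda_i=\Theta_i+\cc$ and $\lambda_i'=i\Theta_i+\cc$ therefore obey
\begin{equation}
d\lambda_1=-d\lambda_2=\omega,\qquad d\lambda_1'=\omega(J_+\cdot,\cdot),\qquad d\lambda_2'=-\omega(J_-\cdot,\cdot).
\end{equation}

Put $\cD_\pm=D_\pm+\Db_\pm$ and $Q_\pm=i(D_\pm-\Db_\pm)$, so that $Q_\pm-i\cD_\pm=-2i\Db_\pm$. Define real $\g$ valued spinors by
\begin{equation}
-2i(\Db_+U_1)U_1^{-1}=C_+-iA_+,\qquad -2i(\Db_-U_2)U_2^{-1}=C_--iA_- .
\end{equation}
Under $L$, the $A_\pm$ transform as connections for $\cD_\pm$ and the $C_\pm$ as connections for $Q_\pm$. We use $Q_\pm L$ to set $C_\pm|=0$, where the bar denotes projection to $(1,1)$ superspace.

Write $\lambda(Q)$ for a one form evaluated on the $Q$ derivative of the fields. The semi chiral constraints and the equivariance of the moment maps give
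\begin{equation}
\begin{aligned}
\lambda_1(Q_+)&=\lambda_1'(\cD_+)+m_aC_+^a-m_a^+A_+^a,\\
\lambda_2(Q_-)&=\lambda_2'(\cD_-)-m_aC_-^a-m_a^-A_-^a .
\end{aligned}
\end{equation}
For anticommuting odd derivations $Q,Q'$ one has $Q\lambda(Q')+Q'\lambda(Q)=d\lambda(Q,Q')$. A two form is symmetric on odd arguments. The $(1,1)$ Lagrangian is proportional to
\begin{equation}
Q_-Q_+\Kh=Q_-\lambda_1(Q_+)-Q_+\lambda_2(Q_-)-\omega(Q_-z,Q_+z).
\end{equation}
Substituting, projecting, and dropping total $\cD_\pm$ derivatives, we obtain
\begin{equation}
\omega(Q_-z,J_+\nabla_+z)+\omega(Q_+z,J_-\nabla_-z)-\omega(Q_-z,Q_+z)+m\Sigma^0+m^+\Sigma^++m^-\Sigma^- .
\end{equation}
Here $\nabla_\pm z=\cD_\pm z-A_\pm^av_a$, and the three scalars of the multiplet are
\begin{equation}
\Sigma^0=(Q_-C_++Q_+C_-)|,\qquad\Sigma^+=-Q_-A_+|,\qquad\Sigma^-=Q_+A_-| .
\end{equation}
With $\Psi_\pm=Q_\pm z-J_\pm\nabla_\pm z$, the first three terms equal
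\begin{equation}
\omega(J_+\nabla_+z,J_-\nabla_-z)-\omega(\Psi_+,\Psi_-).
\end{equation}

The left holomorphic components of $\Psi_+$ are the image under $U_1$ of $(0,-2i\Db_+p)$. So $\Psi_+$ is tangent to the leaves of constant $X$, and by (a) it can replace the auxiliary fields $Q_+Y|$ and $Q_+\bar Y|$. Similarly $\Psi_-$ is tangent to the leaves of constant $Y$ and replaces $Q_-X|$ and $Q_-\bar X|$. The two foliations are Lagrangian and transverse, so $\omega$ pairs them non degenerately. The auxiliary equations are therefore $\Psi_\pm=0$, which leaves
\begin{equation}\label{L11}
\mathcal L=\omega(J_+\nabla_+z,J_-\nabla_-z)+m_a\Sigma^{0a}+m_a^+\Sigma^{+a}+m_a^-\Sigma^{-a}.
\end{equation}
The first term is the minimal coupling of $g+B\propto J_+^t\omega J_-$ \cite{lruz}. This is the form found in \cite{mv} for an invariant potential. The polarization has dropped out, and the remaining gauge algebra is the ordinary one. In particular, (\ref{L11}) is globally defined whenever the moment maps are.

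The construction also gives potentials for quotients. Near a point with $\mu=\nu=0$, suppose that $\partial\mu_a/\partial p_b$ and $\partial\nu_a/\partial q_b$ are invertible for some choice of $\dim\g$ fields $X^b$ and $\dim\g$ fields $Y^b$. By (\ref{dX}) these fields can be gauged to constants. Their field equations are not lost, since they follow from the others and from the prepotential equations $\mu=\nu=0$. If the critical point of $\Kh$ in $U$ is non degenerate modulo $L$, the critical value is the potential of the quotient. It has $\dim\g$ fewer pairs of semi chiral fields.

\section{The Half Hypermultiplet}

Take a single pair $X,Y$ and positive constants with $\alpha^2+\beta^2=1$. The potential
\begin{equation}
K=\frac1\alpha\big[XY+\bar X\bar Y+\beta(X\bar X+Y\bar Y)\big]
\end{equation}
describes flat $\mathbb R^4$, and $\Gamma$ is given by
\begin{equation}
\begin{pmatrix}q\\Y\end{pmatrix}=\alpha\begin{pmatrix}X\\p\end{pmatrix}+\beta\begin{pmatrix}\bar p\\-\bar X\end{pmatrix}.
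\end{equation}
All three columns can be rotated as doublets of $SU(2)$. For a generator $t$, the moment maps are
\begin{equation}
\mu=t_{11}Xp+\tfrac12t_{12}p^2-\tfrac12t_{21}X^2,\qquad
\nu=-t_{11}Yq-\tfrac12t_{12}Y^2+\tfrac12t_{21}q^2 .
\end{equation}
An invariant left polarization would give an invariant line in the doublet at the origin. No choice of semi chiral coordinates there can make this symmetry a point transformation.

To find $\Kh$, set $W=U_2^{-1}U_1$ and $\tilde W=U_2^{-1}(U_1^\dagger)^{-1}$. The condition (\ref{z}) becomes
\begin{equation}
\begin{pmatrix}q\\Y\end{pmatrix}=\alpha W\begin{pmatrix}X\\p\end{pmatrix}+\beta\tilde W\begin{pmatrix}\bar p\\-\bar X\end{pmatrix}.
\end{equation}
The second row and its conjugate determine $p$, and the first row then gives $q$. By (\ref{sol}), $\Kh$ is a quadratic form, so $\Kh=\mathrm{Re}(pX+qY)$. Using $\det U_i=1$, we find
\begin{equation}
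\begin{aligned}
\Delta\,\Kh={}&\alpha\beta\big[(U_2^\dagger U_2)_{11}X\bar X+(U_1^\dagger U_1)_{22}Y\bar Y\big]\\
&+\Big[\alpha\overline{W_{22}}\,XY-\beta\tilde W_{21}X\bar Y-\tfrac12\kappa_1X^2+\tfrac12\kappa_2Y^2+\cc\Big],
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{gathered}
\Delta=\alpha^2|W_{22}|^2-\beta^2|\tilde W_{21}|^2,\\
\kappa_1=\alpha^2W_{21}\overline{W_{22}}+\beta^2\tilde W_{21}\overline{\tilde W_{22}},\qquad
\kappa_2=\alpha^2W_{12}\overline{W_{22}}-\beta^2\tilde W_{11}\overline{\tilde W_{21}} .
\end{gathered}
\end{equation}
As a check, let $U_2=1$ and let $U_1-1$ have the single small entry $t_{12}$. The first order term is $t_{12}(Y+\beta\bar X)^2/2\alpha^2+\cc=\frac12t_{12}p^2+\cc$, as (\ref{HJ}) requires.

This is an $SU(2)$ gauge theory whose matter is one left and one right semi chiral superfield. A sum of $n$ such potentials, with independent values of $\beta$, gauges $n$ half hypermultiplets. Every invariant subspace of $\mathbb C^2\otimes\mathbb C^n$ has even dimension, while a Lagrangian subspace has dimension $n$. So none of the models with odd $n$ has an invariant polarization.

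\section{Summary and Conclusion}

We have found every non derivative coupling of the four $(2,2)$ vector multiplets to a non degenerate sigma model. Each coupling is given by a system of moment maps through (\ref{HJ}). Neither the potential nor the polarization has to be invariant. For the semi chiral, chiral and twisted chiral multiplets we reduced the existence of a gauging to one cohomology class, which vanishes for semisimple algebras. The large multiplet gauges any compact connected symmetry group near a regular fixed point.

The results are classical, and the $(2,2)$ actions are local on the target near regular points. When the moment maps are non linear in the semi chiral momenta, our gauge algebra closes only on shell, so quantization in $(2,2)$ superspace will require the methods used for open algebras. We have not determined whether auxiliary fields can close it off shell.

\end{document}
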